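# Minimum information entropy and the subband hierarchy of Sturmian chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maciá, Domínguez-Adame and Sánchez observed that the blocking scheme behind the four main subbands of the Fibonacci chain is a local minimum of an information entropy along one line of schemes. They conjectured that this principle extends to other quasiperiodic systems. We prove a global minimum principle for every Sturmian chain, at every order of its hierarchy. Let $q_n$ be the continued-fraction denominators of the concentration. Among all schemes with at most $q_n+q_{n-1}$ levels, whatever their blocks, the Shannon information per atom is minimized by exactly one set of level populations. These populations are the step heights of the corresponding splitting of the integrated density of states. We also find exactly when the four-level scheme is a local minimum. It is one for the Fibonacci chain, but not for an infinite family of other substitution chains.

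---

A quasiperiodic chain is fixed by a short rule, yet its electronic spectrum splits into subbands on every energy scale. This makes such chains a testing ground for the theory of aperiodic solids, and it also motivates the growth of Fibonacci superlattices. In both settings one would like to read the subband populations directly from the arrangement of the atoms.

Real-space renormalization does this by cutting the chain into blocks according to a *blocking scheme* (BS) [1,2]. Many schemes are possible, and Ref. [3] proposed that the right ones minimize an information entropy. The evidence concerned the Fibonacci chain and a one-parameter family of schemes with blocks of at most two atoms. The entropy had a local minimum at each end of that family. One minimum was the scheme of Liu and Sritrakool [2], and the other matched nothing in the spectrum.

The spectral side has since become rigorous. Gap labelling gives the allowed plateaus of the integrated density of states (IDOS) [4]. All of them occur in on-site models, both for the Fibonacci chain [5] and for all Sturmian chains [6]. On the information side, minimum-entropy parsing has been studied in data compression [7], and the smallest grammars of Fibonacci words are known [8]. We know of no work that finds the minimum-entropy blocking of a quasiperiodic chain or decides the conjecture of Ref. [3].

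We report three results. The first is preparatory: it deduces from Ref. [6] the IDOS steps of mixed models, in which both site energies and hoppings vary. The second is the main one: these steps are the level populations of a *global* entropy minimum, for all Sturmian chains and at infinitely many scales. The third settles the original four-level question.

We begin with the chains. Fix an irrational $\omega\in(0,1/2)$ and a phase $\theta$. Site $j\ge0$ carries an atom B if $\theta+j\omega \pmod 1$ lies in $[1-\omega,1)$, and an atom A otherwise. The B atoms are isolated and have concentration $\omega$. Concentrations above $1/2$ follow by exchanging the species. The Fibonacci chain has $\omega=\tau^2$, with $\tau=(\sqrt5-1)/2$.

Let $\omega=[0;a_1,a_2,\dots]$ have convergents $b_n/q_n$, with $b_0/q_0=0/1$, and put $d_n=|q_n\omega-b_n|$. For a given order $n\ge1$ we write

$$q=q_n,\qquad q'=q_{n-1},\qquad x=d_{n-1},\qquad y=d_n,\qquad N_n=q+q'.$$

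Let $\|\cdot\|$ be the distance to the nearest integer. From the theory of continued fractions [9], the numbers $q_n\omega-b_n$ alternate in sign, $x/y$ is irrational, and

$$q>q',\qquad x>y,\qquad qx+q'y=1,\qquad \|k\omega\|\ge y\ \text{ for }0<k<N_n. \tag{1}$$

We need four known facts [10–12].

(i) *Any $N_n$ consecutive multiples of $\omega$ cut the unit circle into $q$ arcs of length $x$ and $q'$ arcs of length $y$. Any $q$ consecutive multiples cut it into arcs of length at most $x+y$.* Indeed, the cyclic permutation $j\mapsto j+q' \pmod{N_n}$ displaces $q$ of the points $j\omega$ by $x$ and the other $q'$ by $y$, all in the same sense. The displacements add up to 1, so they are the arcs. Working modulo $q$ gives in the same way $q-q'$ arcs of length $x$ and $q'$ arcs of length $x+y$.

(ii) *The chain contains exactly $\ell+1$ words of length $\ell$.* They correspond to the half-open arcs cut out by $0,-\omega,\dots,-\ell\omega$. A word starts at site $j$ exactly when $\theta+j\omega$ lies in its arc [10].

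(iii) *No square $ww$ with $q<|w|<N_n$ occurs,* where $|w|$ is the length of $w$. Suppose one does, and let $\ell=|w|$. Two points differing by $\ell\omega$ then lie in the arc of $w$, so $\|\ell\omega\|\le x+y$ by (i) and (ii). Expand the pair formed by $\ell$ and the integer nearest to $\ell\omega$ in the lattice basis $(q,b_n)$, $(q',b_{n-1})$. This gives integers $i,k$ with

$$\ell=iq+kq',\qquad \|\ell\omega\|=|iy-kx|.$$

The range of $\ell$ excludes $i=1$. If $i\ge2$ then $k\le-1$, and if $i\le0$ then $k\ge2$. Both cases give $\|\ell\omega\|>x+y$, a contradiction.

(iv) *Apart from a finite initial segment, the chain is a concatenation of the standard words $W_n$ and $W_{n-1}$* [11]. These are defined by $W_0=\mathrm A$, $W_1=\mathrm A^{a_1-1}\mathrm B$ and $W_{n+1}=W_n^{a_{n+1}}W_{n-1}$. The word $W_n$ has $q_n$ atoms, of which $b_n$ are B. Counting atoms of each species shows that the blocks $W_n$ and $W_{n-1}$ have densities $x$ and $y$.

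The electrons are described by a mixed tight-binding Hamiltonian $J$. It has site energies $\epsilon_A,\epsilon_B$, hopping $t>0$ on AA bonds and hopping $s>0$ on AB bonds. We exclude the homogeneous case $\epsilon_A=\epsilon_B$, $t=s$. A diagonal similarity transformation brings the delta-potential model of Ref. [3], with strengths $\lambda_A,\lambda_B$ and spacing $d$, to this form with

$$\epsilon_{A,B}=-\tfrac12\lambda_{A,B}^2,\qquad t=\lambda_A^2e^{-\lambda_Ad},\qquad s=\lambda_A\lambda_Be^{-(\lambda_A+\lambda_B)d/2}.$$

Let $\mathcal N(E)$ be the IDOS per atom of $J$. Let $K_V$ be the on-site model with unit hopping and site energies $0$ on A and $V$ on B, and let $\mathcal N_V$ be its continuous IDOS. Band, Beckus and Loewy proved that, for irrational $\omega$ and $V\ne0$, the function $\mathcal N_V$ has a plateau at every height $k\omega \bmod 1$ with integer $k\neq0$ [6].

To carry this over, we reduce $J$ to an on-site model with an energy-dependent coupling. Such reductions, and the special energy they single out, are familiar [13,14]. Let $G$ be diagonal, with entries $1$ on A and $t/s$ on B. For any $E_0$,

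$$G(J-E_0)G=t(K_V-z),\qquad z=\frac{E_0-\epsilon_A}{t},\qquad V=z-\frac{t(E_0-\epsilon_B)}{s^2}. \tag{2}$$

Choose $c_1,c_2>0$ with $c_1\le G^2/t\le c_2$. Apply Sylvester's law of inertia and the min-max principle to finite chains. They show that, for every $u$, the value $\mathcal N(E_0+u)$ lies between $\mathcal N_V(z+c_1u)$ and $\mathcal N_V(z+c_2u)$. In particular $\mathcal N$ is continuous, and we may choose $E_0$ with $\mathcal N(E_0)=k\omega\bmod1$.

If $V\ne0$, then $\mathcal N_V$ is constant on an interval adjoining $z$, so $\mathcal N$ is constant on an interval adjoining $E_0$. By (2), $V$ vanishes for at most one energy, namely when $t\ne s$ and $z=t(\epsilon_B-\epsilon_A)/(t^2-s^2)$. There $\mathcal N=\mathcal N_0(z)$, which lies in $(0,1)$ only if $|z|<2$.

Now take any $N$ consecutive integers $k$ that include $0$. The heights $k\omega\bmod 1$ divide the spectrum into $N$ subbands, and we call this an *$N$-fold splitting*. Fact (i) gives its populations when $N=N_n$.

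> **Result 1.** The IDOS of the mixed model has a plateau at every height $k\omega\bmod1$, $k\ne0$, with at most one exception. There is no exception if $t|\epsilon_A-\epsilon_B|\ge2|t^2-s^2|$. Every $N_n$-fold splitting has $q$ subbands of population $x$ and $q'$ subbands of population $y$.

The parameters $\lambda_A=1$, $\lambda_B=0.75$, $d=1.5$ of Ref. [3] satisfy the inequality. The four subbands found there, with populations $\tau^3,\tau^4,\tau^3,\tau^2$, are the splitting $k=-2,-1,0,1$.

We turn to the entropy. By a BS we mean *any* partition of the chain into consecutive blocks of bounded length such that every word $w$ has a density

$$p_w=\lim_{M\to\infty}\frac{n_w}{M}.$$

Here $n_w$ counts the blocks equal to $w$ among the first $M$ atoms. The cuts need not follow a local rule. The words with $p_w>0$ form the *dictionary*, and $\sum_w|w|p_w=1$. Since $\omega$ is irrational, the dictionary has at least two words.

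A block $w$ supplies $|w|$ levels, each with population $p_w$. The number of levels of a scheme is therefore the total length of its dictionary. With $\rho=\sum_wp_w$ and $\eta(u)=-u\ln u$, define

$$S=\sum_w\eta(p_w),\qquad H=\sum_wp_w\ln\frac{\rho}{p_w}=S-\eta(\rho). \tag{3}$$

$S$ is the function used in Ref. [3]. $H$ is the Shannon information per atom, computed from the normalized probabilities $p_w/\rho$. We treat both.

Consider any scheme with at most $N_n$ levels. We shall use only the weaker condition

$$|w|+|w'|\le N_n\quad\text{for any two different dictionary words,} \tag{4}$$

which allows arbitrarily many kinds of block. The key step is to show that (4) implies

$$\rho-p_w\ge y\quad\text{for every }w, \tag{5}$$

$$\rho\ge x+y. \tag{6}$$

To prove (5), take a dictionary word $w$ of length $\ell$. By (4), $\ell<N_n$. The periodic chain $www\cdots$ contains at most $\ell$ words of length $\ell$. By (ii), our chain contains a word $v$ of length $\ell$ that is not among them. Every occurrence of $v$ must overlap a block different from $w$.

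By (1) and (ii), the arc of $v$ has length at least $y$. Choose a half-open subarc of length exactly $y$, and mark the occurrences of $v$ whose starting phase lies in it. By equidistribution, the marked occurrences have density $y$. Two of them starting $k$ sites apart have $\|k\omega\|<y$, so $k\ge N_n$ by (1).

A block that overlaps two marked occurrences thus has at least $N_n-\ell+2$ atoms. By (4), dictionary words other than $w$ have at most $N_n-\ell$ atoms, so each such block overlaps at most one marked occurrence. Blocks outside the dictionary have zero density and bounded length, so they account for a zero density of marked occurrences. Hence the blocks different from $w$ have density at least $y$, which is (5).

To prove (6), let $w$ be a longest dictionary word, and put $\ell=|w|$, $p=p_w$ and $r=\rho-p$. The other dictionary words have length at most $\ell'=\min(\ell,N_n-\ell)$, so $1\le p\ell+r\ell'$.

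If $p\le r$, it follows that $1\le\rho(\ell+\ell')/2\le\rho N_n/2$. By (1),

$$N_n(x+y)=2-(q-q')(x-y)<2,$$

and so $\rho>x+y$.

If $p>r$, two blocks $w$ must be adjacent somewhere, and (iii) gives $\ell\le q$. Then $1\le p\ell+r(N_n-\ell)\le pq+rq'$. Using (5) and (1),

$$q\rho\ \ge\ 1+r(q-q')\ \ge\ 1+y(q-q')\ =\ q(x+y).$$

This completes the proof of (6).

We can now minimize $H$. The function

$$\Phi(u,u')=\eta(u)+\eta(u')-\eta(u+u')$$

is the value of $H$ for two blocks with densities $u,u'$. It increases strictly in each argument. At fixed $u+u'$, it increases strictly as the arguments approach each other. From here on, $p$ denotes the largest density of the scheme and $r=\rho-p$.

If $p\le\rho/2$, then $H\ge\rho\ln2\ge(x+y)\ln2>\Phi(x,y)$. If $p>\rho/2$, the subadditivity of $\eta$, followed by (5) and (6), gives

$$H\ \ge\ \Phi(p,r)\ \ge\ \Phi(\rho-y,y)\ \ge\ \Phi(x,y). \tag{7}$$

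Equality requires exactly two words, with densities $x$ and $y$. Their lengths then satisfy $\ell_1x+\ell_2y=1=qx+q'y$. Because $x/y$ is irrational, $\ell_1=q$ and $\ell_2=q'$. The scheme (iv) attains the bound.

For $S$ we assume $n\ge2$ and $x<1/4$. Both conditions hold for every chain when $n\ge3$, since then $x<1/q_3\le1/5$. They also hold for the Fibonacci chain at $n=2$, where $x=\tau^3$. Let $\tilde\eta(u)=\eta(\min(u,1/4))$. This function is concave and nondecreasing, and $\tilde\eta(u)/u$ is strictly decreasing. Since $\eta(1/2)=\eta(1/4)$, we have $\eta\ge\tilde\eta$ on $[0,1/2]$. There are three cases.

If $p<y$, then $S>\rho\,\eta(y)/y>\eta(x)+\eta(y)$ by (6).

If $y\le p\le1/2$, both $p$ and $r$ are at least $y$ by (5). Subadditivity, concavity and (6) give

$$S\ \ge\ \tilde\eta(p)+\tilde\eta(r)\ \ge\ \tilde\eta(\rho-y)+\tilde\eta(y)\ \ge\ \eta(x)+\eta(y). \tag{8}$$

The function $\tilde\eta$ is strictly subadditive, and below $1/4$ it is strictly concave and strictly increasing. Equality therefore again requires two words with densities $x$ and $y$.

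If $p>1/2$, the most frequent block is the single atom A, and $p\le1-\omega$. Runs of A have fewer than $1/\omega$ atoms, so $\omega p\le r<1/2$. As $\omega p<1/4$, we obtain

$$S\ge f(p)\equiv\eta(p)+\eta(\omega p).$$

The concave function $f$ takes its minimum over $[1/2,1-\omega]$ at an endpoint. At the first endpoint, $f(1/2)\ge2\eta(\omega/2)$. At the second,

$$f(1-\omega)-2\eta(\omega/2)=\omega\,[g(\omega)-\ln2],$$

where

$$g(\omega)=\omega\ln\omega-\frac{1-\omega^2}{\omega}\ln(1-\omega)=\omega\ln\omega+1+\frac\omega2-\sum_{k\ge2}\frac{2\omega^k}{k^2-1}.$$

We have $g(1/2)=\ln2$. Using $\ln\omega\le2\omega-1-\ln2$,

$$g'(\omega)\le\tfrac12-\ln2+\tfrac23\omega-\tfrac34\omega^2\le\tfrac12-\ln2+\tfrac4{27}<0 .$$

Hence $g\ge\ln2$ on $(0,1/2)$, and $S\ge2\eta(\omega/2)$. For $n\ge2$ we have $x+y\le d_{n-2}\le\omega$. Thus $2\eta(\omega/2)>\eta(x)+\eta(y)$, and this case never reaches the bound.

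Together with Result 1, these estimates prove the minimum principle.

> **Result 2.** Take any Sturmian chain and any $n\ge1$. Every blocking scheme with at most $q_n+q_{n-1}$ levels, and more generally every scheme obeying (4), satisfies
> $$H\ \ge\ \Phi(d_{n-1},d_n).$$
> The bound is attained. Every minimizer has exactly two dictionary words, of lengths $q_n$ and $q_{n-1}$ and densities $d_{n-1}$ and $d_n$. Its level populations are therefore exactly the IDOS step heights of the $N_n$-fold splitting.
>
> The same conclusions hold for $S$, with minimum $\eta(d_{n-1})+\eta(d_n)$, whenever $n\ge2$ and $d_{n-1}<1/4$. This includes all $n\ge3$.

For the Fibonacci chain, $N_n=3,5,8,13,\dots$. The populations are $\tau^{n+1}$ and $\tau^{n+2}$, and the least information per atom is

$$H_{\min}=\tau^n(1+\tau^2)\ln(1/\tau).$$

Here the statement for $S$ holds for all $n\ge2$. It fails at $n=1$, where the uncoupled atoms $\{\mathrm A,\mathrm B\}$ have $S\approx0.665$ and the scheme $\{\mathrm{AB},\mathrm A\}$ has $S\approx0.708$.

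Condition (4) is sharp. Take $a_{n+1}=1$, keep the blocks $W_{n+1}$ of length $N_n$, and break the remaining blocks $W_n$ into single atoms. This scheme exceeds the bound in (4) by one atom. As $a_{n+2}\to\infty$ its $H$ tends to zero, whereas $\Phi(x,y)\to(2\ln2)/N_n$.

Nor can (4) be replaced by the requirement that blocks have at most $q_n$ atoms. For $\omega=[0;2,2,1,a_4,\dots]$ we have $q_2=5$ and

$$W_3W_3=(\mathrm{ABABA})(\mathrm{ABABA})(\mathrm{BAAB}).$$

Use these blocks, and leave the remaining atoms single. As $a_4\to\infty$ this gives $H\to\frac1{14}\ln\frac{27}4\approx0.136$, which is below the standard value $\frac27\ln2\approx0.198$.

It remains to examine the fourfold splitting, from which the conjecture arose. Let $1/3<\omega<1/2$, so that runs of A have one or two atoms. The Liu–Sritrakool (LS) scheme takes the runs as blocks:

$$p_A=3\omega-1,\qquad p_{AA}=1-2\omega,\qquad p_B=\omega. \tag{9}$$

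Its four populations are the arcs cut out by $0,\omega,2\omega,3\omega$, so they reproduce the fourfold splitting.

For small $s$ this is clearly the physical scheme. The spectrum then lies within $2s$ of the block levels $\epsilon_A$, $\epsilon_A\pm t$ and $\epsilon_B$. When these are more than $4s$ apart, the four clusters carry the populations (9). The delta-potential model reaches this regime for $\lambda_B>\lambda_A$ and large $d$.

We ask which four-level schemes are local minima of $S$, as a function of the densities. The competitors are all schemes with blocks of at most $L$ atoms, for any fixed $L\ge2$. A four-level dictionary has word lengths $(2,2)$, $(3,1)$ or $(2,1,1)$. In what follows, blocks of zero density can be ignored, because they cannot affect all occurrences of a pattern of positive density.

Lengths $(2,2)$ are impossible. Since $2\omega$ is irrational, any long stretch cut into pairs contains all three of AA, AB and BA.

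Lengths $(3,1)$ are also impossible. Cutting every AA bond divides the chain into segments $(\mathrm{AB})^k\mathrm A$. By (iv), both $k=a_2$ and $k=a_2+1$ occur with positive density.

- If the one-atom word is A, the three-atom word must cover every B. A word with one B would require $3\omega\le1$. The word BAB would require every $k$ to be even.
- If the one-atom word is B, the three-atom word must cover every A. The words AAB and BAA miss the isolated A atoms, and BAB misses the pairs. The word ABA would require every $k$ to be odd.

This leaves the dictionaries $\{\mathrm A,\mathrm B,w\}$ with $w=\mathrm{AB}$, BA or AA. In each case the densities fill a segment parametrized by $p_w$, since any fraction of the blocks $w$ can be split. The entropy is strictly concave along the segment, so only an endpoint can be a local minimum. The only endpoint that still has four levels is (9).

Now consider any scheme close to (9). Let $\gamma$ be the total density of words other than A, B and AA. Put $\delta=1-2\omega-p_{AA}$, which is nonnegative because AA occurs in the chain with frequency $1-2\omega$. Counting atoms gives

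$$p_B=\omega+O(\gamma),\qquad p_A=3\omega-1+2\delta+O(\gamma).$$

The other words contribute at least $\eta(\gamma)$ to $S$. For some constant $C$, therefore,

$$S-S_{LS}\ \ge\ \eta(\gamma)+\kappa\delta-C(\gamma+\delta^2),\qquad \kappa=\ln\frac{1-2\omega}{e\,(3\omega-1)^2}. \tag{10}$$

If $\kappa>0$, the right side is positive for small $(\gamma,\delta)\ne(0,0)$, because $\eta(\gamma)/\gamma\to\infty$. If $\kappa\le0$, split a density $\delta$ of the AA blocks. Then $S$ is strictly concave in $\delta$ with initial slope $\kappa$, so it decreases.

The argument also applies to $H$. Since $\rho=2\omega+\delta+O(\gamma)$, the slope becomes $\ln[2\omega(1-2\omega)/(3\omega-1)^2]$. Solving for the zeros of the two slopes gives the following criterion.

> **Result 3.** Let $1/3<\omega<1/2$. A local minimum of $S$ with exactly four levels exists if and only if
> $$\omega<\frac{3e-1+\sqrt{3e+1}}{9e}=0.4161\ldots$$
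> When it exists, it is strict and unique, and its densities are those of the LS scheme. The same holds for $H$ with the threshold $(4+\sqrt3)/13=0.4409\ldots$

For the Fibonacci chain, $\omega=0.3819\ldots$, so the entropy selects the four observed populations uniquely. This minimum is only local, since $S_{LS}\approx0.989$.

The second minimum of Ref. [3] has $p_A=\tau^6$, $p_{AA}=\tau^5$ and a density $\tau^2$ of mixed pairs. It results from holding $p_A/p_{AA}$ fixed, which the chain does not require. These densities are a mixture of two realizable schemes:

- with weight $\tau^3$, the scheme made of mixed pairs and single A atoms;
- with weight $2\tau^2$, the scheme that cuts after every second atom.

Every such mixture can be realized by alternating the two rules over ever longer stretches. By strict concavity, this point is not a local minimum. Its absence from the spectrum thus needs no separate energetic explanation.

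Result 3 also gives counterexamples to the conjecture when all schemes are admitted. The substitutions

$$\mathrm A\to(\mathrm{AB})^k\mathrm A,\qquad \mathrm B\to\mathrm{AB}$$

are standard morphisms, so they generate Sturmian chains [10]. The ratio $u$ of B to A atoms solves $u^2+ku-k=0$, and $\omega=u/(1+u)$ increases with $k$ towards $1/2$. For $k=2$ we get $\omega=1-1/\sqrt3\approx0.4226$. For $k=3$ we get $\omega=(9-\sqrt{21})/10\approx0.4417$. Hence for every $k\ge3$ the LS scheme gives the correct four subbands but is a local minimum of neither entropy.

To summarize, the scheme that describes a given splitting need not minimize the entropy, even locally, and for the fourfold splitting we have found the exact threshold. At the level numbers $q_n+q_{n-1}$, however, the minimum principle holds globally for every Sturmian chain, and it determines the subband populations with no reference to the model parameters. We have not determined the global minimum at intermediate level numbers, nor for non-Sturmian chains such as the Thue–Morse chain.

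---

[1] Q. Niu and F. Nori, Phys. Rev. Lett. **57**, 2057 (1986).

[2] Y. Liu and W. Sritrakool, Phys. Rev. B **43**, 1110 (1991).

[3] E. Maciá, F. Domínguez-Adame, and A. Sánchez, Phys. Rev. E **50**, R679 (1994).

[4] J. Bellissard, A. Bovier, and J.-M. Ghez, Rev. Math. Phys. **4**, 1 (1992).

[5] D. Damanik, A. Gorodetski, and W. Yessen, Invent. Math. **206**, 629 (2016).

[6] R. Band, S. Beckus, and R. Loewy, *The dry ten Martini problem for Sturmian Hamiltonians*, arXiv:2402.16703, Theorem 1.1.

[7] M. Gańczorz, arXiv:1804.08547 and arXiv:1911.02889. For Fibonacci hierarchies used to compress other texts, see R. Tacconelli, arXiv:2603.14999.

[8] T. Mieno, S. Inenaga, and T. Horiyama, arXiv:2202.08447.

[9] A. Ya. Khinchin, *Continued Fractions* (University of Chicago Press, Chicago, 1964).

[10] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, Cambridge, 2002), Chap. 2; P. Alessandri and V. Berthé, Enseign. Math. **44**, 103 (1998).

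[11] D. Damanik and D. Lenz, Commun. Math. Phys. **207**, 687 (1999).

[12] Fact (i) is a case of the three-distance theorem. Fact (iii) is contained in the classification of powers by D. Damanik and D. Lenz, Eur. J. Combin. **24**, 377 (2003).

[13] E. Maciá and F. Domínguez-Adame, Phys. Rev. Lett. **76**, 2957 (1996).

[14] W. N. Yessen, arXiv:1111.0953; M. Mei and W. Yessen, arXiv:1312.2259. For exceptional energies in decorated Sturmian graphs, see G. Sofer, arXiv:2608.27725.
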